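\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\TT{\mathbb T}\def\EE{\mathbb E}
\def\e{{\rm e}}\def\i{{\rm i}}\def\d{{\rm d}}\def\p{\partial}
\def\Tr{{\rm Tr}}\def\Re{{\rm Re}\,}\def\Im{{\rm Im}\,}
\def\sP{{\sf P}}\def\fW{\mathfrak W}\def\fM{\mathfrak M}\def\fp{\mathfrak p}
\def\cE{\mathcal E}\def\cU{\mathcal U}\def\cC{\mathcal C}\def\cS{\mathcal S}
\def\WF{{\rm WF}}

\begin{document}
\title{Thermal Particles and the Singularities of Spectral Functions\\ in 1+1 Space-time Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the real-time two-point function of the translation invariant $P(\phi)_2$ model at any coupling and any positive temperature. Although the state is not Lorentz invariant, the analytic singularities of the Fourier transform are shown to be conormal to the Lorentz orbits. In particular the spectral function is real analytic at spacelike momenta. We prove that every damping factor in the sense of Bros and Buchholz is constant, so that the model has no damped particles of the kind they proposed. We also prove that every sharp dispersion law is a mass hyperbola whose mass does not depend on the temperature. The proofs rest on a bound for the continuation of the two-point function to complex temperature vectors.
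\end{abstract}

\tableofcontents

\section{Introduction}

In the vacuum sector a particle is a mass hyperbola in the energy-momentum spectrum, and scattering theory starts from there. It is much less clear what a particle is in a heat bath. A thermal state singles out a rest frame, so symmetry no longer prescribes a dispersion law, and collisions with the medium are expected to damp every excitation.

Let us recall two precise proposals. Let $W_\beta(t,x)$ be the two-point function of a scalar field at inverse temperature $\beta$. Its Fourier transform $\widehat W_\beta$ is a positive measure in $p=(\omega,k)$. The first proposal asks for a component
\begin{equation}\label{sharp}
Z(\beta,k)\,\delta\bigl(\omega-\epsilon(\beta,k)\bigr),
\end{equation}
for instance with $\epsilon^2=k^2+m(\beta)^2$ and a `thermal mass' $m(\beta)$. Narnhofer, Requardt and Thirring \cite{NRT} showed that such particles, if they exist, do not scatter. They left the function $\epsilon$ arbitrary.

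The second proposal is due to Bros and Buchholz \cite{BB1,BB2}. Using locality they wrote the commutator function $\cC_\beta$ as a superposition of free commutator functions $\Delta_M$,
\begin{equation}\label{KL}
\cC_\beta(t,x)=\int_0^\infty D(x,M)\,\Delta_M(t,x)\,\d M ,
\end{equation}
and they identified particles with the discrete terms $D(x)\Delta_M(t,x)$. The \emph{damping factor} $D(x)$ accounts for the collisions and is expected to fall off with $|x|$. These terms are the basis of their theory of large-time asymptotics \cite{BB3}; see \cite{Po} for the two-dimensional setting. Under the name of thermoparticles they are used in current work on thermal perturbation theory \cite{ALP}.

The natural test case is the thermal $P(\phi)_2$ model of H\o egh-Krohn \cite{HK}. G\'erard and J\"akel gave a complete construction of it \cite{GJ1,GJ2}, based on the methods of Klein and Landau \cite{KL}. Their stated purpose was to develop thermal scattering theory in the framework of Bros and Buchholz. The relativistic KMS condition was later verified in \cite{GJ3,JR}, and J\"akel, Narnhofer and Wreszinski \cite{JNW} used boosts to obtain clustering properties in time for certain states close to the thermal state. To our knowledge, nothing has been proved about the particle content of the model at positive temperature.

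The goal of this paper is to confront both proposals with the model. We allow any polynomial $P$ which is bounded from below, any $\beta>0$, and any Wick polynomial as the interpolating field. With $p\wedge\zeta=p^0\zeta^1-p^1\zeta^0$, we show that the analytic wave front set satisfies
\begin{equation}\label{WFintro}
\WF_a(\widehat W_\beta)\subset\{(p,\zeta)\mid p\wedge\zeta=0\}.
\end{equation}
Thus the Lorentz symmetry, which the state breaks, survives in the directions of the singularities. From (\ref{WFintro}) and the estimates behind it we deduce:
\begin{itemize}
\item[--] $\widehat W_\beta$ is real analytic in the whole region $|\omega|<|k|$ of Landau damping;
\item[--] in (\ref{sharp}) one necessarily has $\epsilon^2=k^2+M^2$, with $M$ independent of $\beta$;
\item[--] every damping factor is constant, so a damping factor which falls off is zero.
\end{itemize}
In this model, therefore, the heat bath can neither shift the mass of a stable particle nor damp a particle in the way described by a discrete term of (\ref{KL}).

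The heuristic reason is simple. A stretch of the bath of length $t$ carries a random momentum of order $t^{1/2}$, so it moves with a random rapidity of order $t^{-1/2}$. A wave of energy-momentum $p$, observed at the point $t\zeta$, then has a random phase of order $t^{1/2}\,p\wedge\zeta$. Averaging gives a factor $\e^{-ct(p\wedge\zeta)^2}$. Energy fluctuations have the same effect on a mass that depends on the temperature. This kind of dephasing is familiar as Kraichnan's random sweeping \cite{Kr}, and as the convective contribution to diffusion in one dimension \cite{MDY}. For the role of hydrodynamic fluctuations in two-dimensional field theories see \cite{DFKW}.

What we prove instead of this picture is that the two-point function is holomorphic in the temperature vector $b$, with a bound $C\exp\bigl(C(1+|t|+|x|)|\Im b|^2\bigr)$. Analyticity in the temperature is a classical feature of one-dimensional systems \cite{Ar}. The point here is the growth in real time, which cannot be read off from the Schwinger functions.

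Two limitations should be stated. The bound is specific to one space dimension. Moreover, we do not exclude that an interacting model has an undamped mass hyperbola with a temperature independent mass. This is what happens for the free field, and none of our arguments distinguishes the free field from an interacting one.

\subsection{Content of this paper}

In Section \ref{s2} we recall standard facts about the model on cylinders and tori. A temperature vector $b=(\beta,\i y)$ corresponds to a twisted torus. Nelson symmetry shows that local functionals on this torus depend exponentially little on its length.

Section \ref{s3} contains the main estimate. We represent a local observable by a functional on the path space, and we bound its effect in terms of the \emph{operator norm} of the observable. Together with finite propagation speed this controls correlations up to real times proportional to the length of the torus.

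In Section \ref{s4} we continue these estimates to complex $b$, take the thermodynamic limit, and prove Lorentz covariance. In Section \ref{s5} we apply an imaginary boost to a Gaussian wave packet and obtain (\ref{WFintro}). The results on particles are given in Subsection \ref{main}.

\section{Path spaces on cylinders and tori}\label{s2}

\subsection{Notation and standard facts}

We fix a mass $m>0$, a real polynomial $P$ which is bounded from below, and $\beta_0>0$. We also fix a Wick polynomial $\Phi$ in the field, with real coefficients and of degree $n\geq1$. Positive constants $C,c,K,\rho$ may change from line to line. Unless stated otherwise they depend only on these data.

Let $X$ be a flat cylinder or torus, obtained as a quotient of $\rr^2\ni(\tau,x)$. We denote by $\mu_X$ the Gaussian measure with covariance $(-\Delta+m^2)^{-1}$. For $\Lambda\subset X$ we set
\[
V(\Lambda)=\int_\Lambda :\!P(\phi)\!:,\qquad \|h\|_\Lambda^2=\int_\Lambda\bigl(|\nabla h|^2+m^2h^2\bigr).
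\]
Wick ordering always refers to the covariance of the \emph{plane}. Hence $V(\Lambda)$ is the same local functional on every surface containing $\Lambda$, and the dynamics does not depend on the temperature. We write $L^{\infty-}=\bigcap_{q<\infty}L^q$.

Let $S_r$ be the circle of length $r$. A \emph{piece of length $a$} of the cylinder $\rr\times S_r$ is a set $[s,s+a]\times S_r$, and $\phi_s$ is the field on the circle $\{s\}\times S_r$. The Fock space over $S_r$ is identified with the $L^2$-space of $\phi_0$. It carries the Hamiltonian $H_r=H^0_r+V_r$ and the momentum $\sP_r$, with $\phi(x)=\e^{-\i x\sP_r}\phi(0)\e^{\i x\sP_r}$.

We use the following standard facts; see \cite{Si,GlJ} and, for the cylinder, \cite{HK,GJ2}. The constants are uniform for $r$ in compact subsets of $]0,\infty[$.

\medskip\noindent{\bf (A) Stability.} For $q<\infty$ and $\Lambda$ contained in a piece of length $a$, one has $\|\e^{-V(\Lambda)}\|_q\leq\e^{C_q(1+a)}$.

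\medskip\noindent{\bf (B) The Hamiltonian.} $H_r$ is essentially selfadjoint on $\mathcal D(H_r^0)\cap\mathcal D(V_r)$ and commutes with $\sP_r$. The operators $\e^{-sH_r}$, $s>0$, are of trace class. The lowest eigenvalue is simple, and its eigenvector has momentum zero. For each $q<\infty$ there is $s_q$ such that $\|\e^{-s_qH_r}\|_{L^2\to L^q}\leq C_q$.

\medskip\noindent{\bf (C) The Feynman-Kac-Nelson formula.} Let $F\in L^{\infty-}$ depend on the field in $D=[0,a]\times S_r$, $a>0$. Then
\[
(u,T(F)v)=\int\overline{u(\phi_a)}\,F\,v(\phi_0)\,\d\mu_{\rr\times S_r}
\]
defines a bounded operator, and $T(\e^{-V(D)})=\e^{-aH_r}$. If $d>a$ and $\TT=\rr^2/\bigl(\zz(0,r)+\zz(d,y)\bigr)$, then
\begin{equation}\label{FKN}
\Tr\bigl(\e^{-(d-a)H_r+\i y\sP_r}\,T(F)\bigr)=\Tr\bigl(\e^{-dH^0_r+\i y\sP_r}\bigr)\int F\,\e^{-V(\TT\setminus D)}\,\d\mu_\TT .
\end{equation}
For $P=0$ and exponentials $F$ this is the method of images, and the general case follows by approximation and Trotter's formula. It is the gluing formula for the flat torus; see also \cite{Pi}.

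\medskip
We denote by $E_0(r)<E_1(r)\leq\dots$ the eigenvalues of $H_r$, and by $e_j$ an orthonormal basis of joint eigenvectors of $H_r$ and $\sP_r$.

\begin{lemma}\label{gap}
$E_0(r)$ is continuous, and $\sum_{j\geq1}\e^{-s(E_j(r)-E_0(r))}\leq C\e^{-cs}$ for $s\geq1$, locally uniformly in $r$.
\end{lemma}

\begin{proof}
Applying (\ref{FKN}) in both directions of a rectangular torus gives
\[
\Tr\,\e^{-sH_r}=\Tr\,\e^{-sH^0_r}\;\Tr\,\e^{-rH_s}\big/\Tr\,\e^{-rH^0_s}.
\]
Hence $\Tr\,\e^{-sH_r}$ is continuous in $r$ for each $s>0$. By the continuity theorem for Laplace transforms each $E_j(r)$ is continuous. So $E_1-E_0$ is locally bounded away from zero, and $\Tr\,\e^{-H_r}$ is locally bounded.
\end{proof}

\subsection{Long tori}

For a \emph{temperature vector} $b=(b^0,b^1)\in\mathbb C^2$ we set, whenever the traces converge,
\[
Z_\ell(b)=\Tr\,\e^{-b^0H_\ell+b^1\sP_\ell},\qquad
\omega_{\ell,b}(A)=Z_\ell(b)^{-1}\,\Tr\bigl(\e^{-b^0H_\ell+b^1\sP_\ell}A\bigr).
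\]
The length $\ell$ is always large. We first consider the \emph{Euclidean} vectors
\[
\cE=\{b=(\beta,\i y)\mid \beta_0/2\leq\beta\leq2\beta_0,\ |y|\leq\beta_0/4\}.
\]
To $b\in\cE$ we associate the cylinder and the torus
\[
X_b=\rr^2/\zz(\beta,y),\qquad \TT_{\ell,b}=X_b/\zz(0,\ell).
\]
The cylinder $X_b$ has circumference $r=(\beta^2+y^2)^{1/2}$. The torus is obtained from a piece of $X_b$ of length $d=\ell\beta/r$ by gluing the ends after a rotation. So (\ref{FKN}) can be applied to $\TT_{\ell,b}$ \emph{horizontally}, with the Hamiltonian $H_\ell$, or \emph{axially}, with the Hamiltonian $H_r$.

Let $D$ be a piece of $X_b$ of length $a\geq1$, and let $F\in L^{\infty-}$ depend on the field in $D$. With $\TT=\TT_{\ell,b}$, and with $E_0$, $e_0$, $T$ referring to $H_r$, we set
\[
\langle F\rangle_{\ell,b}=\frac{\int F\,\e^{-V(\TT\setminus D)}\d\mu_\TT}{\int\e^{-V(\TT)}\d\mu_\TT},\qquad
\langle F\rangle_{\infty,b}=\e^{aE_0}\,(e_0,T(F)e_0).
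\]

\begin{lemma}\label{long}
The following holds uniformly for $b\in\cE$.

{\rm(i)} $Z_\ell(b)=\e^{\ell\fp(b)}\bigl(1+O(\e^{-c\ell})\bigr)$, where $\fp$ is real and continuous.

{\rm(ii)} Assume that $|(u,T(F)v)|\leq N\|u\|_q\|v\|_q$ for some $q<\infty$. Then, with constants depending on $q$,
\[
|\langle F\rangle_{\infty,b}|\leq N\e^{Ca},\qquad
|\langle F\rangle_{\ell,b}-\langle F\rangle_{\infty,b}|\leq N\e^{Ca-c\ell}\quad\hbox{for }\ell\geq Ka .
\]
\end{lemma}

\begin{proof}
By the horizontal formula, $Z_\ell(b)=Z^0_\ell(b)\int\e^{-V(\TT)}\d\mu_\TT$, where
\[
\log Z_\ell^0(b)=-\sum_{k\in(2\pi/\ell)\zz}\log\bigl(1-\e^{-\beta\sqrt{k^2+m^2}+\i yk}\bigr).
\]
The summand is holomorphic and exponentially decreasing in $|\Im k|\leq m/2$. By Poisson summation the sum is $\ell$ times a real continuous function of $b$, up to $O(\e^{-c\ell})$. By the axial formula and Lemma \ref{gap}, $\int\e^{-V(\TT)}\d\mu_\TT=\e^{-dE_0(r)}(1+O(\e^{-c\ell}))$. This proves (i).

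The axial formula also gives
\[
\langle F\rangle_{\ell,b}=\frac{\sum_j\vartheta_j\,\e^{-(d-a)E_j}(e_j,T(F)e_j)}{\sum_j\vartheta_j\,\e^{-dE_j}},
\]
with phases $\vartheta_j$ such that $\vartheta_0=1$. By (B) we have $\|e_j\|_q\leq C_q\e^{s_qE_j}$, hence $|(e_j,T(F)e_j)|\leq CN\e^{2s_qE_j}$. For $\ell\geq Ka$ we have $d-a-2s_q\geq d/2$, and (ii) follows from Lemma \ref{gap}.
\end{proof}

Let $\nu_{\ell,b}$ be the normalized measure $\e^{-V(\TT)}\d\mu_\TT$. For $F=F'\e^{-V(D)}$, H\"older's inequality and (A) allow the choice $q=8$, $N=\e^{Ca}\|F'\|_2$. Hence $\int F'\d\nu_{\ell,b}$ converges to $\int F'\d\nu_b$, where $\nu_b$ is the path measure of the ground state of $H_r$ on $X_b$. This measure depends only on the geometry of $X_b$. For $b=(\beta,0)$ it is the measure of the thermal $P(\phi)_2$ model constructed in \cite{HK,GJ2}.

\subsection{Two a priori bounds}

Let $f$ be real, continuous and supported in $[-1,1]$, and let $\Phi(f)=\int f(x)\Phi(x)\d x$ be the time-zero field. As a Gaussian polynomial of degree $n$ it has $L^q$-norm at most $Cq^{n/2}$. Therefore Lemma \ref{long} (ii) gives
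\begin{equation}\label{moments}
\omega_{\ell,b}\bigl(|\Phi(f)|^q\bigr)\leq C(Cq)^{nq/2},\qquad b=(\beta,0)\in\cE,\ q\geq2 .
\end{equation}

Lemma \ref{long} (i), applied to the polynomial $\frac32P$, shows that $2H_\ell^0+3V_\ell\geq-C\ell$. Thus $\pm\sP_\ell\leq H^0_\ell\leq3H_\ell+C\ell$. Let $p_j=(E_j,k_j)$ be the joint eigenvalues of $(H_\ell,\sP_\ell)$, and write $b\cdot p=b^0p^0-b^1p^1$. On the polydisc
\[
\cU_\rho=\{b\in\mathbb C^2\mid |b^0-\beta_0|<\rho,\ |b^1|<\rho\},\qquad \rho\leq\beta_0/8,
\]
it follows that
\begin{equation}\label{crude}
\Re b\cdot p_j\geq\tfrac12\beta_0E_j-C\ell .
\end{equation}
In particular $Z_\ell$ is holomorphic on $\cU_\rho$ and $|Z_\ell|\leq\e^{C\ell}$.

\section{Local observables in the path space}\label{s3}

For a bounded open interval $I$ let $\fW(I)$ be the Weyl $C^*$-algebra generated by the elements $w(f,g)=\e^{\i\phi(f)}\e^{\i\pi(g)}$, with real $f,g\in C_0^\infty(I)$. It is simple. We write $\fW(R)$ if $I={]-R,R[}$, $R\geq1$, and we denote by $\pi_\ell$ the Fock representation on the circle $S_\ell$.

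\subsection{Weyl operators as functionals}

Set $\eta=\beta_0/8$ and
\[
Q={]-\eta,\eta[}\times{]-R-1,R+1[},\qquad Q_\pm=Q\cap\{\pm\tau>0\}.
\]
For $b\in\cE$ the rectangle $Q$, together with a collar of width $\eta/2$, is embedded in $X_b$. It lies in a piece $D$ of length $a=2R+2+2\eta$.

Let $Y$ be either the cylinder $\rr\times S_\ell$ or the rectangle $Q$ with Dirichlet boundary conditions. We equip $Y$ with its Gaussian measure, and we set $Y_\pm=Y\cap\{\pm\tau>0\}$ and $\sigma=\phi(0,\cdot)$. `Harmonic' will refer to $-\Delta+m^2$. Let $g_{\rm h}$ be the harmonic function in $Y_-$ with boundary values $g$ on $\{\tau=0\}$ and $0$ elsewhere, and define $\mathcal N$ by $(g,\mathcal Ng)=\|g_{\rm h}\|_{Y_-}^2$.

The field $\sigma$ has covariance $(2\mathcal N)^{-1}$. Hence
\[
(U(g)u)(\sigma)=u(\sigma+g)\,\e^{-\sigma(\mathcal Ng)-\frac12(g,\mathcal Ng)}
\]
is unitary on $L^2(\sigma)$, and $\pi_Y(w(f,g))=\e^{\i\sigma(f)}U(g)$ defines a representation of $\fW(R)$. For the cylinder it is $\pi_\ell$.

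Fix $\chi\in C_0^\infty(]-\eta,\eta[)$ equal to $1$ near $0$, and set $\tilde g(\tau,x)=\chi(\tau)g(x)$ and
\[
I_{f,g}(\phi)=\exp\Bigl(\i\phi(0,f)-\phi\bigl(1_{\tau<0}(-\Delta+m^2)\tilde g\bigr)-\tfrac12\|\tilde g\|^2_{Q_-}\Bigr).
\]

\begin{lemma}\label{shift}
If $F\in L^{\infty-}$ depends on the field in $Y_-$, then
\[
\EE\bigl[I_{f,g}(\phi)\,F(\phi+\tilde g)\mid\sigma\bigr]=\pi_Y(w(f,g))\,\EE[F\mid\sigma].
\]
\end{lemma}

\begin{proof}
In $Y_-$ we have $\phi=\sigma_{\rm h}+\psi$, where $\psi$ is a Dirichlet field independent of $\sigma$. Similarly $\tilde g=g_{\rm h}+g_0$, with $g_0\in H^1_0(Y_-)$ orthogonal to $g_{\rm h}$. Since $\p_\tau\tilde g=0$ at $\tau=0$, Green's formula gives
\[
I_{f,g}=\e^{\i\sigma(f)}\;\e^{-\sigma(\mathcal Ng)-\frac12(g,\mathcal Ng)}\;\e^{-(\psi,g_0)_{Y_-}-\frac12\|g_0\|_{Y_-}^2}.
\]
By the Cameron-Martin formula the last factor undoes the shift of $\psi$ by $g_0$. What remains is the shift of $\sigma$ by $g$.
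\end{proof}

To a finite linear combination $A=\sum c_j\,w(f_j,g_j)\in\fW(R)$ we associate
\[
\Psi_A(\phi)=\sum c_j\,I_{f_j,g_j}(\phi)\;\e^{-V(Q_-)}(\phi+\tilde g_j)\ \in L^{\infty-}.
\]
Let $D'=[-\eta,0]\times S_\ell$. Lemma \ref{shift} for the cylinder shows that $T(\Psi_A\e^{-V(D'\setminus Q_-)})=\pi_\ell(A)\e^{-\eta H_\ell}$. The horizontal formula (\ref{FKN}) now yields
\begin{equation}\label{insert}
\omega_{\ell,b}(\pi_\ell(A))=\bigl\langle\Psi_A\,\e^{-V(D\setminus Q_-)}\bigr\rangle_{\ell,b},\qquad b\in\cE,\ \ell\geq KR .
\end{equation}

\subsection{An estimate in terms of the operator norm}

The size of $\Psi_A$ is not controlled by $\|A\|$. The next proposition says that the size of its conditional expectation, given the field outside $Q$, is.

\begin{proposition}\label{key}
There are $q<\infty$ and $C$, independent of $R\geq1$ and $b\in\cE$, such that
\[
\Bigl|\int\Psi_A\,\e^{-V(Q_+)}\,F\,\d\mu_{X_b}\Bigr|\leq\e^{CR}\,\|A\|\,\|F\|_q
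\]
for all $F$ depending on the field outside $Q$.
\end{proposition}

\begin{proof}
By the Markov property $\phi=\psi+h$, where $\psi$ is the Dirichlet field in $Q$, and $h$ is independent of $\psi$, harmonic in $Q$, and equal to $\phi$ outside $Q$. Thus $F$ is a function of $h$.

\medskip\noindent{\bf Step 1: integration over $\psi$.}
Fix $h$ and take $Y=Q$, $\sigma=\psi(0,\cdot)$. Set
\[
F_\pm(\psi)=\e^{-V(Q_\pm)}(\psi+h),\qquad u_\pm=\EE[F_\pm\mid\sigma].
\]
Green's formula gives $I_{f,g}(\psi+h)=I_{f,g}(\psi)\,\e^{\i h(0,f)-\p_\tau h(0,g)}$. Given $\sigma$, the fields in $Q_+$ and $Q_-$ are independent. So by Lemma \ref{shift}
\[
\EE_\psi\bigl[\Psi_{w(f,g)}(\psi+h)F_+\bigr]=\e^{\i h(0,f)-\p_\tau h(0,g)}\,\bigl(u_+,\e^{\i\sigma(f)}U(g)u_-\bigr).
\]
Choose $\kappa\in C_0^\infty(]-R-1,R+1[)$ equal to $h(0,\cdot)$ on $[-R,R]$. Let $j$ be a norm preserving extension of the functional $g\mapsto\p_\tau h(0,g)$ from $C_0^\infty(]-R,R[)$ to the form domain of $\mathcal N$. The Gaussian variable $\sigma(j)$ has variance
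\[
v(h)=\frac12\sup_{g\in C_0^\infty(]-R,R[)}\frac{\p_\tau h(0,g)^2}{\|g_{\rm h}\|^2_{Q_-}} .
\]
We have $U(\kappa)\e^{\i\sigma(f)}U(\kappa)^*=\e^{\i h(0,f)}\e^{\i\sigma(f)}$ and $\e^{\sigma(j)}U(g)\e^{-\sigma(j)}=\e^{-\p_\tau h(0,g)}U(g)$. Neither $\kappa$ nor $j$ depends on $f,g$. By linearity,
\[
\EE_\psi\bigl[\Psi_A(\psi+h)F_+\bigr]=\bigl(\e^{\sigma(j)}u_+,\;U(\kappa)\pi_Q(A)U(\kappa)^*\,\e^{-\sigma(j)}u_-\bigr).
\]
Let $s>1$ and $1/s+1/s'=1$. Since $\|\e^{\pm\sigma(j)}\|_{2s}=\e^{sv(h)}$, H\"older's inequality gives
\begin{equation}\label{step1}
\bigl|\EE_\psi\bigl[\Psi_A(\psi+h)F_+\bigr]\bigr|\leq\|A\|\;\e^{2sv(h)}\,\|F_+\|_{L^{2s'}(\psi)}\|F_-\|_{L^{2s'}(\psi)} .
\end{equation}

\noindent{\bf Step 2: integrability of $\e^{2sv}$.}
The function $4v$ is a positive quadratic form in the Gaussian field $\phi$. We estimate its norm on the Cameron-Martin space $H^1(X_b)$, and its mean.

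Let $\varphi\in H^1(X_b)$, and let $h$ be its projection orthogonal to $H^1_0(Q)$. By Green's formula $\p_\tau h(0,g)=(h,g_{\rm h})_{Q_-}$. Reflecting $g_{\rm h}$ gives the same identity in $Q_+$, with the opposite sign. Hence
\[
\p_\tau h(0,g)^2\leq\tfrac12\|h\|_Q^2\,\|g_{\rm h}\|_{Q_-}^2,\qquad\hbox{that is,}\qquad 4v(h)\leq\|h\|_Q^2 .
\]
Functions on the collar of $Q$ can be extended into $Q$ by reflections and cutoffs, with an $H^1$-bound independent of $R$. The harmonic extension has the smallest norm, so $\|h\|^2_Q\leq C\|h\|^2_{X_b\setminus Q}$. Therefore
\[
4v(h)\leq\theta_0\|h\|^2_{X_b}\leq\theta_0\|\varphi\|^2_{X_b},\qquad\theta_0=C/(1+C)<1 .
\]

By the trace inequality, $\|g\|_{L^2}\leq C\|g_{\rm h}\|_{Q_-}$, so $v(h)\leq C\int_{-R}^R|\p_\tau h(0,x)|^2\d x$. By the mean value property, $\p_\tau h(0,x)$ is the value of $h$ on a translate of a fixed test function. The covariance of $h$ is at most that of $\phi$, which is at most $m^{-2}$. Thus $\EE\,v\leq CR$.

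It follows that $4v=\sum\lambda_i\xi_i^2$, with independent standard Gaussian variables $\xi_i$, with $0\leq\lambda_i\leq\theta_0$, and with $\sum\lambda_i\leq CR$. Fix $s>1$ such that $s^2\theta_0<1$. Then
\begin{equation}\label{step2}
\EE\,\e^{2s^2v}=\prod_i(1-s^2\lambda_i)^{-1/2}\leq\e^{CR}.
\end{equation}

\noindent{\bf Step 3: integration over $h$.}
Multiply (\ref{step1}) by $|F|$ and apply H\"older's inequality with exponents $s,q,q,q$, where $q=3s'$. The first factor is bounded by (\ref{step2}). By Jensen's inequality the $L^q(h)$-norm of $\|F_\pm\|_{L^{2s'}(\psi)}$ is at most $\|\e^{-V(Q_\pm)}\|_{L^q(\mu_{X_b})}$, which is at most $\e^{CR}$ by (A).
\end{proof}

\subsection{Comparison of two circles}

Let $\fM(I)$ be the von Neumann algebra generated by $(\pi_\ell\oplus\pi_{2\ell})(\fW(I))$, and define $\fM(R)$ accordingly.

\begin{proposition}\label{compare}
For $b\in\cE$, $\ell\geq KR$ and $A_1\oplus A_2\in\fM(R)$,
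\[
|\omega_{\ell,b}(A_1)-\omega_{2\ell,b}(A_2)|\leq\e^{-c\ell}\,\|A_1\oplus A_2\|.
\]
\end{proposition}

\begin{proof}
Let $A$ be a finite combination of Weyl operators. Apply Proposition \ref{key} to $F=\overline{u(\phi_a)}\,\e^{-V(D\setminus Q)}\,v(\phi_0)$, where $\phi_0,\phi_a$ are the fields on the ends of $D$. By (A) and H\"older's inequality, the functional in (\ref{insert}) satisfies the hypothesis of Lemma \ref{long} (ii) with exponent $3q$ and $N=\e^{CR}\|A\|$. Hence $\omega_{\ell,b}(\pi_\ell(A))$ and $\omega_{2\ell,b}(\pi_{2\ell}(A))$ are both within $\e^{CR-c\ell}\|A\|$ of the same number. This proves the claim for such $A$, if $K$ is large. The difference of the two functionals is normal, so the claim extends to $\fM(R)$ by Kaplansky's density theorem.
\end{proof}

For $z=(t,x)$ we write $A(z)=\e^{\i(tH-x\sP)}A\,\e^{-\i(tH-x\sP)}$, on either circle. The following lemma is the finite propagation speed argument of Glimm and Jaffe \cite{GlJ1}, applied to both circles at once.

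\begin{lemma}\label{speed}
Let $f$ be supported in $[-1,1]$ and let $A$ be a bounded Borel function of $\Phi(f)$. Then $A(z)\oplus A(z)\in\fM(I)$ for every open interval $I\supset[x-|t|-1,x+|t|+1]$ of length less than $\ell$.
\end{lemma}

\begin{proof}
A smeared Wick polynomial is, on both circles, the $L^2$-limit of the same polynomials in mollified fields, because the Wick constants are those of the plane. So the direct sum of the two operators is affiliated to $\fM(J)$ for every neighbourhood $J$ of the support. This settles the case $t=0$.

Splitting the interaction into a part near $J$ and a part away from $J$, we see that conjugation by $\e^{\i s(V_\ell\oplus V_{2\ell})}$ maps $\fM(J)$ into $\fM(J')$ for every $J'\supset\overline J$. The free evolution for a time $s$ acts on Weyl operators by the same classical propagation on both circles, and it enlarges $J$ by $|s|$ on each side. Trotter's formula completes the proof.
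\end{proof}

\section{Complex temperature vectors}\label{s4}

From now on $\ell$ runs through the large powers of $2$. We pass from $\cE$ to complex vectors by means of the following fact.

\begin{lemma}\label{two}
Let $u$ be holomorphic on $\cU_\rho$, with $|u|\leq C\e^{C\ell}$ on $\cU_\rho$ and $|u|\leq C\e^{-c\ell}$ on $\cU_\rho\cap\cE$. Then $|u|\leq C\e^{-c\ell/2}$ on $\cU_{\rho'}$, where $\rho'>0$ depends only on $\rho,C,c$.
\end{lemma}

\begin{proof}
Apply the two-constants theorem first in $b^0$ and then in $b^1$. In a half disc, the harmonic measure of the diameter tends to $1$ at the centre.
\end{proof}

\subsection{The partition function}

\begin{lemma}\label{zeros}
There is $\rho>0$ such that $Z_\ell$ has no zeros in $\cU_\rho$ and
\[
Z_\ell(\Re b)\leq\e^{C\ell|\Im b|^2}\,|Z_\ell(b)|,\qquad b\in\cU_\rho .
\]
\end{lemma}

\begin{proof}
Let $b_0=(\beta_0,0)$ and $z_\ell(b)=\e^{-\ell\fp(b_0)}Z_\ell(b)$. By Lemma \ref{long} (i) and the continuity of $\fp$, the difference $z_{2\ell}-z_\ell^2$ is exponentially small on $\cE$ near $b_0$. By (\ref{crude}) and Lemma \ref{two},
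\[
|z_{2\ell}-z_\ell^2|\leq C\e^{-c_1\ell}
\]
on a polydisc independent of $\ell$. Fix a large $\ell_0$. Since $z_{\ell_0}(b_0)$ is close to $1$, we can shrink the polydisc so that $|z_{\ell_0}-1|\leq\frac12$ on it.

Suppose that $a_\ell=\ell^{-1}\log z_\ell$ is holomorphic on this polydisc and $|a_\ell|\leq c_1/4$. Then $|z_{2\ell}/z_\ell^2-1|\leq C\e^{-c_1\ell/2}$. So $a_{2\ell}$ is holomorphic and $|a_{2\ell}-a_\ell|\leq C\e^{-c_1\ell/2}$. We have $|a_{\ell_0}|\leq1/\ell_0$, and the increments are summable. Hence, if $\ell_0$ is large enough, $|a_\ell|\leq c_1/4$ for all $\ell\geq\ell_0$ by induction.

The second derivatives of $a_\ell$ are therefore uniformly bounded on a smaller polydisc. Since $a_\ell$ is real at real points, Taylor's formula gives $|\Re a_\ell(b)-a_\ell(\Re b)|\leq C|\Im b|^2$.
\end{proof}

\subsection{The two-point function}

Let $f_1,f_2$ be real, even, continuous and supported in $[-1,1]$; constants may now depend on them. In the joint eigenbasis of $(H_\ell,\sP_\ell)$ we define
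\begin{equation}\label{Gdef}
G_{\ell,b}(z)=\omega_{\ell,b}\bigl(\Phi(f_1)(z)\,\Phi(f_2)\bigr)
=\frac1{Z_\ell(b)}\sum_{i,j}\e^{-b\cdot p_i+\i(p_i-p_j)\cdot z}\,\Phi(f_1)_{ij}\Phi(f_2)_{ji}.
\end{equation}
By the Cauchy-Schwarz inequality and Lemma \ref{zeros}, for selfadjoint $A,B$,
\begin{equation}\label{CS}
|\omega_{\ell,b}(A(z)B)|\leq\e^{C\ell|\Im b|^2}\,\omega_{\ell,\Re b}(A^2)^{1/2}\,\omega_{\ell,\Re b}(B^2)^{1/2}.
\end{equation}
Using also (\ref{moments}) at $\beta=\beta_0/2$ and (\ref{crude}), we see that $G_{\ell,b}(z)$ is continuous in $z$, holomorphic in $b\in\cU_\rho$, and bounded by $\e^{C\ell}$.

\begin{proposition}\label{gauss}
There is $\rho>0$ such that $G_b(z)=\lim_{\ell\to\infty}G_{\ell,b}(z)$ exists for $b\in\cU_\rho$ and $z\in\rr^2$. The limit is continuous in $z$ and holomorphic in $b$, and
\begin{equation}\label{gaussb}
|G_b(z)|\leq C\,\e^{C(1+|z|)\,|\Im b|^2}.
\end{equation}
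\end{proposition}

\begin{proof}
Let $b\in\cE\cap\cU_\rho$. On both circles $S_\ell$ and $S_{2\ell}$ we truncate the fields to $A_i=\Phi(f_i)\,1_{\{|\Phi(f_i)|\leq\ell^n\}}$. By (\ref{moments}) with $q=\ell$, the remainders have second moments $O(\e^{-4\ell})$ in the states with temperature vector $\Re b$. By (\ref{CS}) the truncation changes $G_{\ell,b}(z)$ and $G_{2\ell,b}(z)$ by $O(\e^{-\ell})$, if $\rho$ is small.

By Lemma \ref{speed}, $A_1(z)A_2\oplus A_1(z)A_2$ belongs to $\fM(|t|+|x|+2)$. Its norm is at most $\ell^{2n}$. Proposition \ref{compare} gives
\begin{equation}\label{cauchy}
|G_{2\ell,b}(z)-G_{\ell,b}(z)|\leq C\e^{-c\ell}\qquad\hbox{for }\ell\geq K(1+|z|).
\end{equation}
By Lemma \ref{two}, after decreasing $\rho$ and $c$, this holds for all $b\in\cU_\rho$, with constants independent of $z$. So the limit exists, locally uniformly in $(b,z)$.

Taking $z=0$ and $f_1=f_2$, we see that $\omega_{\ell,b}(\Phi(f_i)^2)$ is bounded uniformly in $\ell$ and in real $b\in\cU_\rho$. Hence (\ref{CS}) improves to
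\begin{equation}\label{unif}
|G_{\ell,b}(z)|\leq C\e^{C\ell|\Im b|^2}.
\end{equation}
Use this for the smallest admissible $\ell\geq K(1+|z|)$, and add the series (\ref{cauchy}).
\end{proof}

Let $u$ be the function $|x|/2$ multiplied by an even cutoff which equals $1$ near $0$ and is supported in $[-1,1]$. Then $\delta=u''+v$ with $v$ smooth. Displaying $f_1,f_2$ as superscripts, we recover the unsmeared \emph{two-point function} as the distribution
\begin{equation}\label{Wdef}
W_b=\p_x^4\,G_b^{uu}+\p_x^2\bigl(G_b^{uv}+G_b^{vu}\bigr)+G_b^{vv}.
\end{equation}
For real $b$ it is a sum of derivatives of bounded functions. We write $W_\beta$ if $b=(\beta,0)$, and we set
\[
\cC_\beta(z)=W_\beta(z)-W_\beta(-z),\qquad \widehat W_\beta(p)=\int\e^{\i p\cdot z}\,W_\beta(z)\,\d z .
\]
The following properties hold for each $\ell$ by (\ref{Gdef}), and they pass to the limit by (\ref{unif}). The distribution $W_\beta$ is even in $x$, its Fourier transform is a positive measure, and the \emph{spectral function} is
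\begin{equation}\label{KMS}
\widehat\cC_\beta(p)=(1-\e^{-\beta p^0})\,\widehat W_\beta(p).
\end{equation}
By Lemma \ref{speed}, $\cC_\beta$ is a sum of derivatives of bounded functions supported in $\{|x|\leq|t|+2\}$.

\subsection{Lorentz covariance}

Let $\Lambda_\theta=\cosh\theta+J\sinh\theta$, where $J(z^0,z^1)=(z^1,z^0)$.

\begin{proposition}\label{cov}
For $F\in\cS(\rr^2)$, $\beta$ near $\beta_0$, and small real $\theta$,
\[
W_\beta(F)=W_{\Lambda_\theta(\beta,0)}\bigl(F\circ\Lambda_{-\theta}\bigr).
\]
\end{proposition}

\begin{proof}
Let $b=(\beta,\i y)\in\cE\cap\cU_\rho$. For $0\leq\tau\leq\beta$ one has $\e^{-(\beta-\tau)E_i-\tau E_j}\leq\e^{-\beta E_i}+\e^{-\beta E_j}$. So (\ref{Gdef}) is holomorphic in $t$ in the strip $-\beta_0/2<\Im t<0$, continuous on its closure, and bounded there by $C\e^{C\ell y^2}$.

Consider $\e^{-t^2}(G_{2\ell,b}-G_{\ell,b})(t,x)$ for $x$ in a bounded set. For real $t$ it is $O(\e^{-c\ell})$: use (\ref{cauchy}) if $|t|\leq\ell/2K$, and the Gaussian factor otherwise. By the three lines theorem it is $O(\e^{C\ell y^2-c\ell/2})$ for $-\beta_0/4\leq\Im t\leq0$. Hence, for small $y$, the function $G_b$ is holomorphic in this smaller strip, and jointly continuous in $(b,t,x)$ up to the boundary.

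At $t=-\i\tau$, formula (\ref{FKN}) identifies $G_{\ell,b}$ with the integral of $\Phi(\tau,f_1(\cdot-x))\,\Phi(0,f_2)$ with respect to $\nu_{\ell,b}$. Passing to the limit, we obtain
\begin{equation}\label{schwinger}
W_b(-\i\tau,x)=S_{\beta,y}(\tau,x),\qquad 0<\tau<\beta_0/4,
\end{equation}
where $S_{\beta,y}$ is the two-point Schwinger function of $\Phi$ for the measure $\nu_b$.

A rotation of $\rr^2$ maps $X_b$ isometrically onto the cylinder with the rotated period. Thus $S_{\beta,y}(\tau,x)$ is invariant under simultaneous rotations of $(\beta,y)$ and $(\tau,x)$. As a distribution in all four variables it satisfies
\[
(\tau\p_x-x\p_\tau+\beta\p_y-y\p_\beta)\,S=0 .
\]
In terms of $t=-\i\tau$, $b^0=\beta$ and $b^1=\i y$ this reads
\begin{equation}\label{ward}
\bigl(t\p_x+x\p_t+b^0\p_{b^1}+b^1\p_{b^0}\bigr)W_b=0 .
\end{equation}
Smeared in $(\beta,y,x)$, the left-hand side is holomorphic in $t$. So it vanishes in the strip, and its boundary value on the real axis vanishes too. Smeared in real $(t,x)$ with a function in $C_0^\infty$, it is holomorphic in $b$ and vanishes on $\cE$ near $(\beta_0,0)$. So (\ref{ward}) holds on $\cU_\rho$.

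Integrating (\ref{ward}) along real boosts gives the claim for $F\in C_0^\infty$. It extends to $\cS(\rr^2)$ because $W_b$ is tempered for real $b$.
\end{proof}

For $y=0$, identity (\ref{schwinger}) shows that $W_\beta$ is the analytic continuation of the Schwinger function of \cite{HK,GJ2}. Hence it is the two-point function of the KMS state constructed there. Since $\beta_0$ was arbitrary, everything above applies near every positive temperature.

\section{Singularities of the thermal two-point function}\label{s5}

\subsection{The wave front set}

We identify $\zeta\in\rr^2$ with the covector $p\mapsto p\cdot\zeta$. Then $p\wedge\zeta=0$ says that $\zeta$ annihilates the tangent vector $Jp$ of the Lorentz orbit through $p$. For $\lambda\geq1$ we set
\[
F_{\lambda,p,\zeta}(z)=\exp\Bigl(\i p\cdot z-\frac{(z^0-\lambda\zeta^0)^2+(z^1-\lambda\zeta^1)^2}{2\lambda}\Bigr).
\]
For a tempered distribution $W$ one has
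\begin{equation}\label{FBI}
W(F_{\lambda,p,\zeta})=\frac\lambda{2\pi}\int\e^{-\lambda|q-p|^2/2-\i\lambda(q-p)\cdot\zeta}\,\widehat W(q)\,\d q .
\end{equation}

We recall the characterization of the analytic wave front set due to Bros and Iagolnitzer; see \cite{De} and \cite[Chap.~8]{Ho}. A point $(p_0,\zeta_0)$ with $\zeta_0\neq0$ lies outside $\WF_a(\widehat W)$ if and only if (\ref{FBI}) is $O(\e^{-c\lambda})$ uniformly for $(p,\zeta)$ near $(p_0,\zeta_0)$. The set $\WF_a$ contains the smooth wave front set $\WF$. A distribution is real analytic on an open set if and only if its analytic wave front set has no point over that set.

\begin{theorem}\label{wf}
Let $\beta>0$. Uniformly for $(p,\zeta)$ in a compact set there are $C,c>0$ such that
\begin{equation}\label{packet}
|W_\beta(F_{\lambda,p,\zeta})|\leq C\lambda\,\e^{-c\lambda(p\wedge\zeta)^2},\qquad\lambda\geq1 .
\end{equation}
In particular $\WF_a(\widehat W_\beta)\subset\{(p,\zeta)\mid p\wedge\zeta=0\}$.
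\end{theorem}

\begin{proof}
Take $\beta_0=\beta$ and $F=F_{\lambda,p,\zeta}$. By (\ref{gaussb}) and (\ref{Wdef}), the function $\theta\mapsto W_{\Lambda_\theta(\beta,0)}(F\circ\Lambda_{-\theta})$ is holomorphic in a disc around $0$ whose radius does not depend on $\lambda,p,\zeta$. By Proposition \ref{cov} it is constant. We evaluate it at $\theta=\i\alpha$, with $\alpha$ real and small.

We have $\Lambda_{-\i\alpha}=\cos\alpha-\i J\sin\alpha$ and $|\Im\Lambda_{\i\alpha}(\beta,0)|\leq\beta|\alpha|$. Substitute $z=\lambda w$. The derivatives in (\ref{Wdef}) produce polynomials in $w$ with bounded coefficients. Therefore
\[
|W_\beta(F)|\leq C\lambda^2\int(1+|w|)^4\,\e^{\lambda E(w)}\,\d w,
\]
where
\[
E(w)=(p\wedge w)\sin\alpha-\tfrac12|w\cos\alpha-\zeta|^2+\tfrac12|w|^2\sin^2\alpha+C\alpha^2(1+|w|).
\]
Expanding around $w=\zeta$, we find for small $\alpha$
\[
E(w)\leq\alpha\,p\wedge\zeta+C_1\alpha^2-\tfrac14|w-\zeta|^2 .
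\]
We may enlarge $C_1$ so that $\alpha=-p\wedge\zeta/2C_1$ is small enough on the given compact set. This choice gives (\ref{packet}) with $c=1/4C_1$.
\end{proof}

For the free field the mass hyperbola shows that the directions $p\wedge\zeta=0$ do occur. The next statement is the counterpart of Theorem \ref{wf} for the temperature.

\begin{proposition}\label{wfbeta}
Let $\nu$ be the measure $\widehat W_\beta(\d p)\,\d\beta$ on ${]0,\infty[}\times\rr^2$. Every covector in $\WF(\nu)$ has vanishing $\beta$-component.
\end{proposition}

\begin{proof}
Apply Cauchy's inequality to (\ref{gaussb}) on discs of radius proportional to $(1+|z|)^{-1/2}$. This gives $|\p_\beta^NG_{(\beta,0)}(z)|\leq C_N(1+|z|)^{N/2}$, locally uniformly in $\beta$.

Let $\chi_1(\beta)$ and $\chi_2(p)$ be smooth cutoffs. The function $\int\chi_2(p)\e^{-\i p\cdot\zeta}\,\widehat W_\beta(\d p)$ is the convolution of $W_\beta$ with a Schwartz function. So its $N$-th derivative in $\beta$ is $O((1+|\zeta|)^{N/2})$. Integrating by parts in $\beta$ we get
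\[
\Bigl|\int\chi_1(\beta)\chi_2(p)\,\e^{-\i\xi\beta-\i p\cdot\zeta}\,\d\nu\Bigr|\leq C_N\,|\xi|^{-N}(1+|\zeta|)^{N/2}.
\]
This decreases rapidly in every cone $|\zeta|\leq K|\xi|$.
\end{proof}

\subsection{Some preparations}

The first lemma is proved by a standard blow-up argument; see \cite{Ma} for the differentiation of measures and for tangent measures.

\begin{lemma}\label{surface}
Let $\nu$ be a positive Radon measure on an open subset of $\rr^d$, and let $S$ be a $C^1$ hypersurface. If no conormal of $S$ belongs to $\WF(\nu)$, then $\nu(S)=0$.
\end{lemma}

\begin{proof}
Suppose that $\nu(S)>0$. Since $S$ has Lebesgue measure zero, there is a point of $S$, say $0$, at which the balls $B_r$ satisfy
\[
\nu(B_r\setminus S)/\nu(B_r)\to0,\qquad \varrho(r):=r^{-d}\nu(B_r)\to\infty\qquad(r\to0).
\]
Let $\xi_0$ be a conormal at $0$. After multiplying $\nu$ by a cutoff equal to $1$ near $0$, we may assume that $\nu$ is finite and that $\hat\nu$ is integrable on an open cone $\Gamma=-\Gamma$ containing $\xi_0$.

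Choose $r_j\to0$ such that $\varrho(r)\leq2\varrho(r_j)$ for all $r\geq r_j$. The measures $\nu_j=\nu(r_j\,\cdot)/\nu(B_{r_j})$ satisfy $\nu_j(B_R)\leq2R^d$ for $R\geq1$. So a subsequence converges in $\cS'$ to a measure $\nu_\infty$. This measure is supported in the hyperplane $\xi_0^\perp$, and $\nu_\infty(\overline{B_1})\geq1$.

Let $g\geq0$ be a Schwartz function, positive on $\overline{B_1}$, with $\hat g$ of compact support. For large $N$ the Fourier transform of $\psi(w)=g(w)\e^{\i N\xi_0\cdot w}$ is supported in $\Gamma$. Then $\nu_\infty(\psi)=\nu_\infty(g)>0$, while
\[
|\nu_j(\psi)|\leq C\,\varrho(r_j)^{-1}\,\|\hat\psi\|_\infty\int_\Gamma|\hat\nu|\to0 .
\]
This is a contradiction.
\end{proof}

For a test function $F$ we set $F_t(s,x)=F(s-t,x)$.

\begin{lemma}\label{decay}
If $F(z)=\int\gamma(p)\e^{\i p\cdot z}\d p$ with $\gamma\in C_0^\infty(\rr^2)$, then
\[
|W_\beta(\p_x^2F_t)|+|\cC_\beta(\p_x^2F_t)|\leq C\,\frac{\log|t|}{|t|},\qquad|t|\geq2 .
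\]
\end{lemma}

\begin{proof}
It suffices to treat $W_\beta$. Let $\lambda=|t|$ and $\zeta=({\rm sgn}\,t,0)$. The function $(1-\e^{-|z|^2/2\lambda})\,\p_x^2F$ is $O(1/\lambda)$ in $\cS(\rr^2)$, and $W_\beta$ is a sum of derivatives of bounded functions. Hence
\[
W_\beta(\p_x^2F_t)=-\int(p^1)^2\,\gamma(p)\,\e^{-\i tp^0}\,W_\beta(F_{\lambda,p,\zeta})\,\d p+O(1/\lambda).
\]
Here $|p\wedge\zeta|=|p^1|$. By (\ref{packet}) the region $(p^1)^2\geq K\lambda^{-1}\log\lambda$ contributes $O(1/\lambda)$, if $K$ is large. Since $\widehat W_\beta$ is a tempered positive measure, (\ref{FBI}) shows that $\int|\gamma(p)W_\beta(F_{\lambda,p,\zeta})|\,\d p$ is bounded uniformly in $\lambda$. So the remaining region contributes $O(\lambda^{-1}\log\lambda)$.
\end{proof}

\subsection{Particles in the $P(\phi)_2$ model at positive temperature}\label{main}

In the three theorems below, $P$ is any real polynomial which is bounded from below and $\Phi$ is any real Wick polynomial. We write $p=(\omega,k)$.

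\begin{theorem}\label{landau}
For every $\beta>0$, the spectral function $\widehat\cC_\beta$ and the measure $\widehat W_\beta$ are real analytic functions on $\{|\omega|<|k|\}$.
\end{theorem}

\begin{proof}
Let $p$ be spacelike and suppose that $(p,\zeta)\in\WF_a(\widehat\cC_\beta)$. By (\ref{KMS}) and Theorem \ref{wf}, $\zeta$ is parallel to $p$, hence spacelike. But then the distance from $\lambda\zeta$ to the set $\{|x|\leq|t|+2\}$ grows linearly in $\lambda$. So $\cC_\beta(F_{\lambda,p,\zeta})=O(\e^{-c\lambda})$ locally uniformly in $(p,\zeta)$, which is a contradiction. Thus $\widehat\cC_\beta$ is analytic.

For $\omega\neq0$ we have $\widehat W_\beta=(1-\e^{-\beta\omega})^{-1}\widehat\cC_\beta$. Since $\widehat W_\beta$ is locally finite, $\widehat\cC_\beta$ vanishes at $\omega=0$, and the quotient is analytic there as well. Finally, the set $\{\omega=0,\ k\neq0\}$ has conormal $\zeta=(1,0)$, with $p\wedge\zeta=-k\neq0$. By Lemma \ref{surface} it carries no mass.
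\end{proof}

\begin{theorem}\label{disp}
{\rm(i)} Let $\beta>0$, and let $\epsilon$ be a real $C^1$ function on an open interval. Assume that
\[
\widehat W_\beta\geq Z(k)\,\delta\bigl(\omega-\epsilon(k)\bigr)
\]
with $Z>0$ almost everywhere on this interval. Then $\epsilon(k)^2=k^2+M^2$ for a constant $M\geq0$.

{\rm(ii)} Let $\epsilon$ be a real $C^1$ function on a connected open set $O\subset{]0,\infty[}\times\rr$. Assume that, for almost every $\beta$,
\[
\widehat W_\beta\geq Z(\beta,k)\,\delta\bigl(\omega-\epsilon(\beta,k)\bigr)
\]
with $Z$ measurable and positive almost everywhere on $O$. Then $\epsilon(\beta,k)^2=k^2+M^2$, where $M\geq0$ does not depend on $\beta$.
\end{theorem}

\begin{proof}
(i) The curve $\omega=\epsilon(k)$ has conormal $\zeta=(1,\epsilon'(k))$, and $p\wedge\zeta=\epsilon\epsilon'-k$. By Theorem \ref{wf} and Lemma \ref{surface}, the part of the curve where $\epsilon\epsilon'\neq k$ carries no mass. It is relatively open, so by hypothesis it is empty. Hence $\epsilon^2-k^2$ is constant. By Theorem \ref{landau} the constant is not negative.

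(ii) Where $\p_\beta\epsilon\neq0$, the conormal of the hypersurface $\omega=\epsilon(\beta,k)$ has a nonzero $\beta$-component. By Proposition \ref{wfbeta} and Lemma \ref{surface} this part carries no mass for $\widehat W_\beta(\d p)\d\beta$, so it is empty. By (i) we have $\epsilon\,\p_k\epsilon=k$ for almost every $\beta$, and hence everywhere by continuity. Thus $\epsilon^2-k^2$ is constant on $O$, and by (i) it is not negative.
\end{proof}

We now turn to the particles of Bros and Buchholz. The free commutator function is
\[
\Delta_M(t,x)=-\tfrac\i2\,{\rm sgn}(t)\,1_{\{|x|<|t|\}}\,J_0\bigl(M\sqrt{t^2-x^2}\bigr).
\]
A discrete term in (\ref{KL}) is distinguished from the rest by its behaviour at large times. We require this only in a weak form.

\begin{definition}\label{dampdef}
A polynomially bounded measurable function $D$ on $\rr$ is a \emph{damping factor of mass $M>0$} if $\cC_\beta=D(x)\Delta_M+\cC'$, where
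\begin{equation}\label{sub}
\lim_{T\to\infty}\frac1T\int_T^{2T}t^{1/2}\,\e^{\i Mt}\,\cC'(F_t)\,\d t=0
\end{equation}
for all $F$ with $\widehat F\in C_0^\infty(\rr^2)$.
\end{definition}

Condition (\ref{sub}) holds if $\cC'$ decays faster than $t^{-1/2}$ in the time direction. It also holds if $\cC'=\int\Delta_{M'}\,D'(x,\d M')$, where the complex measures $D'(x,\cdot)$ have no atom at $M$ and $\int(1+M'^{-1/2})\,|D'|(x,\d M')$ is polynomially bounded in $x$. This follows by dominated convergence from (\ref{bessel1}) and (\ref{bessel2}) below.

\begin{theorem}\label{nodamp}
At every positive temperature, every damping factor is almost everywhere constant. In particular, a damping factor which tends to zero at infinity vanishes.
\end{theorem}

\begin{proof}
The asymptotics of $J_0$ give, for fixed $(s,x)$ and $t\to\infty$,
\begin{equation}\label{bessel1}
t^{1/2}\Delta_M(t+s,x)=-\i\,(2\pi M)^{-1/2}\cos\bigl(M(t+s)-\tfrac\pi4\bigr)+o(1).
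\end{equation}
Moreover,
\begin{equation}\label{bessel2}
t^{1/2}|\Delta_M(t+s,x)|\leq C\,(1+M^{-1/2})\,(1+|s|+|x|)^{1/2}.
\end{equation}
Indeed, one uses $|J_0(r)|\leq Cr^{-1/2}$ if $|s|+|x|\leq t/4$, and $|J_0|\leq1$ otherwise. By dominated convergence and (\ref{sub}),
\begin{equation}\label{limit}
\lim_{T\to\infty}\frac1T\int_T^{2T}t^{1/2}\,\e^{\i Mt}\,\cC_\beta(F_t)\,\d t
=c_M\int F(s,x)\,\e^{-\i Ms}\,D(x)\,\d s\,\d x,
\end{equation}
where $c_M=-\frac\i2(2\pi M)^{-1/2}\e^{\i\pi/4}\neq0$.

Replace $F$ by $\p_x^2F$. By Lemma \ref{decay} the left-hand side of (\ref{limit}) then vanishes. The admissible functions $F$ are dense in $\cS(\rr^2)$, so $D''=0$ as a distribution. Since $\cC_\beta$ is even in $x$, (\ref{limit}) also shows that $D$ is even. Hence $D$ is constant.
\end{proof}

\end{document}
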